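# Bounds on the temperature scaling of effective polaron mobility in energetically disordered media

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the zero-field mobility of a dilute carrier hopping with Marcus rates on a hypercubic lattice with independent Gaussian site energies. We write $\mu_{\rm eff}/\mu_0=\exp[-C_d\sigma^2/(k_{\rm B}T)^2]$, where $\sigma$ is the disorder strength and $\mu_0$ is the mobility without disorder. The effective medium approximation (EMA) gives $C_d=1/2$. Existing rigorous bounds allow any value from $1/4$ to $3/4$, even for infinite reorganization energy $\lambda$. For the square lattice we prove

$$\frac12-\frac1{\pi^2}\le C_2\le\frac12+K\frac{k_{\rm B}T}{\lambda}$$

for all $\sigma$, $\lambda$ and $T$, with a universal constant $K$. The upper bound holds in every dimension $d\ge2$. For $\lambda\to\infty$, the EMA formula is therefore a lower bound on the mobility at every temperature. It is not an equality. At weak disorder, $C_2=3/4-1/\pi+k_{\rm B}T/(2\lambda)$ and $C_3\approx0.355+k_{\rm B}T/(2\lambda)$. At low temperature and large $\lambda/\sigma$, the mobility exceeds the EMA value by a factor exponential in $\sigma/k_{\rm B}T$, already in two dimensions.

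## I. Introduction

Charge carriers in amorphous organic semiconductors move by thermally activated hops between molecules whose energies are random. For a Gaussian density of states of width $\sigma$, the low-field mobility is usually written as [1–5]

$$\mu_{\rm eff}=\mu_0\exp\left[-C_d\frac{\sigma^2}{(k_{\rm B}T)^2}\right].\tag{1}$$

For Marcus rates, $\mu_0\propto e^{-\lambda/4k_{\rm B}T}/[\lambda^{1/2}(k_{\rm B}T)^{3/2}]$. Any value of $\sigma$ extracted from measured mobilities depends on the value adopted for $C_d$. We take Eq. (1) as the definition of $C_d$, which then depends on

$$s=\frac{\sigma}{k_{\rm B}T},\qquad b=\frac{\sigma^2}{\lambda k_{\rm B}T}.$$

One dimension (1D) is exactly solvable, with $C_1=3/4$ for $\lambda\to\infty$ [2]. In 3D, effective medium theories gave values starting from $1/8$ [3], and a percolation argument gave $1/2$ with an additional activation energy [4]. Seki and Wojcik [5] obtained $C_d=1/2$ for both 2D and 3D by approximately solving the EMA equation. Their simulations at $\lambda\ge10k_{\rm B}T$ were described by $0.5$ in 2D and $0.42$ in 3D.

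Less is known rigorously. The value $1/4$ was proposed as a limit in Refs. [5, 6]. Hunt [7] recently applied the arithmetic and harmonic (Wiener) bounds to this model, which gives

$$\frac14+\frac{\ln(1+b)}{2s^2}\le C_d\le\frac34-\frac{\ln(1-b)}{2s^2}.\tag{2}$$

The upper bound is lost when $b\ge1$. For a continuous 2D Gaussian landscape, the duality of Keller and Dykhne gives exactly $1/2$ [8, 9]. The lattice with random *site* energies is not self-dual, so that argument does not apply to it.

In this paper we replace exact duality by two inequalities and prove, for all $\sigma$, $\lambda$ and $T$,

$$C_2\ge\frac12-\frac1{\pi^2}=0.3986\ldots,\tag{3}$$

$$C_d\le\frac12+K\frac{k_{\rm B}T}{\lambda}\qquad(d\ge2),\tag{4}$$

where $K$ is a universal constant. For $\lambda\to\infty$, these reduce the allowed interval in 2D from $[0.25,0.75]$ to $[0.398,0.5]$. We also find the exact weak-disorder value of $C_d$ in every dimension.

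The results are derived in Sec. II and compared with published simulations in Sec. III. Section IV discusses their sharpness and scope, Sec. V their use with experimental data, and Sec. VI concludes. The longer proofs are in the appendices.

## II. Theory

A carrier hops between nearest neighbors of $\mathbb Z^d$ with the Marcus rate

$$\Gamma_{ij}=\Gamma(0)\exp\left[-\frac{E_j-E_i}{2k_{\rm B}T}-\frac{(E_j-E_i)^2}{4\lambda k_{\rm B}T}\right].$$

Here $E_i=\sigma Z_i$, and the $Z_i$ are independent standard normal variables. The equilibrium weight $\rho_i=e^{-sZ_i-s^2/2}$ has mean one, and $\rho_i\Gamma_{ij}=\Gamma(0)e^{-s^2/2}c_{ij}$ with

$$c_{ij}=\exp\left[-\frac s2(Z_i+Z_j)-\frac b4(Z_i-Z_j)^2\right].\tag{5}$$

By $\lambda=\infty$ we mean $b=0$.

As in Ref. [5], the mobility is obtained from the long-time diffusion constant by the Einstein relation. The variational formula for reversible walks [10] then gives

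$$\frac{\mu_{\rm eff}}{\mu_0}=e^{-s^2/2}G,\qquad C_d=\frac12-\frac{\ln G}{s^2},\tag{6}$$

$$G=\inf_f\Big\langle\sum_{\alpha=1}^d c_{0,e_\alpha}(f_{e_\alpha}-f_0)^2\Big\rangle.\tag{7}$$

The trial potentials are $f_i=i_1+\phi_i$, where $i_1$ is the first coordinate of $i$ and $\phi$ is a bounded stationary function of the disorder. By truncation, a $\phi$ with finite moments of all orders is also allowed. Thus $G$ is the effective conductivity of the network $c_{ij}$, and the EMA result is $G=1$.

We also use finite samples. For even $L$, let $\mathcal G_L$ be the conductance of the box $|i_\alpha|<L/2$ between electrodes at $i_1=\pm L/2$. Suppose that the conductances are positive, stationary and ergodic, have finite mean, and have a law invariant under the lattice symmetries. Faggionato [11] proved that then

$$L^{2-d}\mathcal G_L\to G\quad\text{almost surely}.\tag{8}$$

Deleting bonds lowers a conductance, so $G$ for $d\ge3$ is at least its 2D value.

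Let $\theta_e$ be the fraction of the power dissipated in bond $e$ of the box. Suppose that each $c_e$ is multiplied by $w_e>0$. Using the old current as a trial current in Thomson's principle gives

$$\frac{\mathcal G_L[c]}{\mathcal G_L[cw]}\le\sum_e\frac{\theta_e}{w_e}.\tag{9}$$

**Lower bound on the mobility for $\lambda=\infty$.** In this case $c_{ij}=u_iu_j$ with $u_i=e^{-sZ_i/2}$. Label the corners of a plaquette in the $(e_1,e_2)$ plane $1,2,3,4$ counterclockwise, and define

$$\mathcal E_u(f)=\frac12\sum_{\text{four sides}}u_iu_j(f_i-f_j)^2.$$

Each bond belongs to two plaquettes of its plane. Hence $\langle\mathcal E_u(f)\rangle$ equals the average in Eq. (7) for $d=2$, and is at most that average for $d\ge3$.

The four sides join each of the corners $1,3$ to each of the corners $2,4$. Let $m_{13}=(u_1f_1+u_3f_3)/(u_1+u_3)$, and define $m_{24}$ similarly. Expanding the squares about these weighted means gives

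$$2\mathcal E_u(f)=\kappa(f_3-f_1)^2+\kappa'(f_4-f_2)^2+(u_1+u_3)(u_2+u_4)(m_{13}-m_{24})^2,\tag{10}$$

where

$$\kappa=\frac{u_2+u_4}{u_1^{-1}+u_3^{-1}},\qquad\kappa'=\frac{u_1+u_3}{u_2^{-1}+u_4^{-1}}.$$

The replacement $u\to1/u$ sends $\kappa$ to $1/\kappa'$ and $\kappa'$ to $1/\kappa$. The diagonals of the plaquette therefore obey a duality that its sides do not.

Take a second trial potential $\tilde f_i=i_2+\tilde\phi_i$ and consider the signed area

$$\mathcal A=\tfrac12\left[(f_3-f_1)(\tilde f_4-\tilde f_2)-(f_4-f_2)(\tilde f_3-\tilde f_1)\right]=\tfrac12\sum_{k\bmod4}(f_k\tilde f_{k+1}-f_{k+1}\tilde f_k).$$

Summed over an $n\times n$ block of plaquettes, the last expression reduces to a boundary sum. That sum is $n^2+O(n)$, because $\phi$ and $\tilde\phi$ are bounded. Stationarity then gives $\langle\mathcal A\rangle=1$.

Dropping the last term of Eq. (10), we have

$$2\mathcal E_u(f)\ge\kappa(f_3-f_1)^2+\kappa'(f_4-f_2)^2,\qquad2\mathcal E_{1/u}(\tilde f)\ge\frac{(\tilde f_4-\tilde f_2)^2}{\kappa}+\frac{(\tilde f_3-\tilde f_1)^2}{\kappa'}.$$

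The Cauchy–Schwarz inequality gives $\mathcal A\le[\mathcal E_u(f)\,\mathcal E_{1/u}(\tilde f)]^{1/2}$. A second application gives $1\le\langle\mathcal E_u(f)\rangle\langle\mathcal E_{1/u}(\tilde f)\rangle$. Minimizing over both potentials and using isotropy, we obtain

$$G[u]\,G[1/u]\ge1.\tag{11}$$

The fields $u$ and $1/u$ have the same law, so

$$G\ge1\qquad(b=0,\ d\ge2).\tag{12}$$

**Upper bound on the mobility in 2D.** Since $G$ decreases with $b$, it suffices to treat $b=0$. We add an independent Gaussian field that makes the network self-dual, and then bound the effect of the addition.

Index the bonds by orientation $\alpha$ and midpoint $r$, and write $\int_k$ for the average over $[-\pi,\pi]^d$. The Gaussian field $X=\ln c$ has covariance $\int_kS_{\alpha\gamma}(k)e^{ik\cdot(r-r')}$, with

$$S_{\alpha\gamma}(k)=s^2\cos\frac{k_\alpha}2\cos\frac{k_\gamma}2.$$

A dual bond has the same midpoint as the original bond, the other orientation, and log-conductance $-X$. Duality thus exchanges the two indices of $S$. Since $S_{12}=S_{21}$, the only obstruction to self-duality is

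$$S_{11}-S_{22}=\frac{s^2}2(\cos k_1-\cos k_2).$$

Let $Y$ be a centered Gaussian field independent of $X$. Take its horizontal and vertical components to be independent, with respective spectral densities

$$\frac{s^2}2(\cos k_2-\cos k_1)_+\qquad\text{and}\qquad\frac{s^2}2(\cos k_1-\cos k_2)_+,$$

where $(t)_+=\max(t,0)$. The field $X+Y$ has equal diagonal spectral densities, so it is self-dual in law. It is also invariant under the lattice symmetries, and it is ergodic because its spectrum is absolutely continuous.

The usual duality argument [8] now applies. The box has $L-1$ rows of $L$ bonds. Its planar dual has conductance $1/\mathcal G_L$ and has $L$ rows of $L-1$ bonds. Lengthening the dual box by one layer and deleting one row lowers its conductance and produces a box with the original law. Equation (8) therefore gives $1/G[ce^Y]\ge G[ce^Y]$, that is,

$$G[ce^Y]\le1.\tag{13}$$

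The variance of $Y$ on each bond is

$$v=\frac{s^2}4\int_k|\cos k_1-\cos k_2|=\frac{s^2}2\int_k\Big|\sin\frac{k_1+k_2}2\,\sin\frac{k_1-k_2}2\Big|=\frac{2s^2}{\pi^2}.$$

In Eq. (9) with $w=e^Y$, the weights $\theta_e$ are independent of $Y$ and sum to one. The right side therefore has mean $e^{v/2}$. Fatou's lemma and Eq. (8) give $G[c]\le e^{v/2}G[ce^Y]$. With Eq. (13), we obtain

$$G\le e^{s^2/\pi^2}\qquad(d=2,\ \text{all }b),\tag{14}$$

which is Eq. (3).

**Finite reorganization energy.** For $b>0$, the conductances no longer factorize. They are not even monotone in the energies, because of the Marcus inverted region. We use two further estimates.

The first is proved in Appendices A and B. For $d\ge2$ and all $s,b$,

$$\delta s-K_1b-K_2\le\ln G\le K_3s-\delta'b+K_4.\tag{15}$$

All six constants are positive. Those on the left are universal, and those on the right depend only on $d$. The upper bound is a standard critical-path estimate. The essential point in the lower bound is that $\delta$ is strictly positive in 2D.

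The second is proved in Appendix C. In 2D, for $b\le1/4$,

$$\frac{G(s,0)}{G(s,b)}\le1+A(s)\,b,\qquad A(s)=\frac{\langle Z^2e^{Z^2/4+s|Z|/2}\rangle}{\langle e^{-s|Z|/2}\rangle}.\tag{16}$$

The function $A$ is finite and increasing. Three cases now cover all parameters in 2D.

- If $s\ge K_2/\delta$, Eq. (15) gives $\ln G\ge-K_1b$.
- If $b\ge1/4$, Eq. (15) gives $\ln G\ge-(K_1+4K_2)b$.
- Otherwise, Eqs. (12) and (16) give $\ln G\ge-A(K_2/\delta)\,b$.

With $K=\max\{K_1+4K_2,\,A(K_2/\delta)\}$, it follows that

$$G\ge e^{-Kb}\tag{17}$$

in 2D, and hence for all $d\ge2$. Since $b/s^2=k_{\rm B}T/\lambda$, this is Eq. (4).

**Weak disorder.** Let $s\to0$ at fixed $\lambda/k_{\rm B}T$, so that $b=O(s^2)$. Second-order expansions of this kind are familiar for finite-difference networks [12]. Here we control the remainder by two trial fields.

Let $h$ equal $-(Z_i+Z_j)/2$ on bonds parallel to $e_1$ and zero on the other bonds. Its mean square per site is $\|h\|^2=1/2$. Let $g$ be the orthogonal projection of $h$ on the closure of the gradients of stationary functions. The field $g$ is linear in the $Z_i$ and is a limit of gradients of Gaussian functions. Fourier transformation gives

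$$\|g\|^2=\int_k\frac{\cos^2(k_1/2)\sin^2(k_1/2)}{\sum_\alpha\sin^2(k_\alpha/2)}=\frac{R_d}4,\qquad R_d=\int_k\frac{1-\cos2k_1}{\sum_\alpha(1-\cos k_\alpha)}.$$

Here $R_d$ is the resistance between $0$ and $2e_1$ in the lattice of unit resistors. Its values are $R_1=2$, $R_2=2-4/\pi$ and $R_3=0.41968\ldots$ [13].

We insert the trial gradient $e_1-sg$ in Eq. (7). Odd orders vanish under $Z\to-Z$, and $\langle c^{\pm1}\rangle=1+s^2/4\mp b/2+O(s^4)$. Therefore

$$G\le1+\frac{s^2}4-\frac b2-s^2\|g\|^2+O(s^4).$$

For the opposite bound, the current $j=e_1+s(h-g)$ satisfies $\langle j\cdot\nabla f\rangle=1$ for every trial potential. By Cauchy–Schwarz,

$$\frac1G\le\Big\langle\sum_\alpha\frac{j_\alpha^2}{c_{0,e_\alpha}}\Big\rangle=1+\frac{s^2}4+\frac b2-s^2\|h-g\|^2+O(s^4).$$

Since $\|h-g\|^2=1/2-\|g\|^2$, the two bounds agree to this order. We conclude that

$$C_d=\frac{1+R_d}4+\frac{k_{\rm B}T}{2\lambda}+O(s^2).\tag{18}$$

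The first term is $3/4$ in 1D, in agreement with Ref. [2]. It is $3/4-1/\pi=0.4317$ in 2D and $0.3549$ in 3D.

## III. Comparison with simulation results

We have performed no simulations. Table I evaluates Eq. (18) at the reorganization energies simulated in Ref. [5].

*Table I. Exact limit of $C_d$ as $s\to0$.*

| $\lambda/k_{\rm B}T$ | 3 | 5 | 10 | 15 | $\infty$ |
|---|---|---|---|---|---|
| 2D | 0.598 | 0.532 | 0.482 | 0.465 | 0.432 |
| 3D | 0.522 | 0.455 | 0.405 | 0.388 | 0.355 |

At $\lambda=10k_{\rm B}T$, kinetic Monte Carlo simulations [5] and direct network solutions [7] gave $0.50$ in 2D and $0.42$ in 3D. Both are within $0.02$ of the table. The fits were made at finite $s$, where the remainder in Eq. (18) contributes, so exact agreement is not expected.

The table also reproduces two trends reported in Ref. [5]. For $\lambda=3k_{\rm B}T$ and $5k_{\rm B}T$, the 2D mobility lies below the EMA line. In 3D, the mobility approaches that line as $\lambda$ is reduced.

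The close agreement with EMA in 2D at $\lambda\approx10k_{\rm B}T$ is partly a cancellation. At weak disorder, the lattice contribution $1/4-1/\pi$ and the polaron contribution $k_{\rm B}T/2\lambda$ to $C_2-1/2$ have opposite signs. They cancel exactly at $\lambda\approx7.3k_{\rm B}T$.

## IV. Discussion

The form of Eq. (4) cannot be improved. At fixed $\sigma$ and $\lambda$, Eq. (15) gives $\ln G=O(1/T)$. Thus $C_d\to1/2$ as $T\to0$, as expected from the percolation picture of Cottaar *et al.* [4], and the constant $1/2$ cannot be lowered. At fixed $\lambda/k_{\rm B}T$ and $s\to\infty$, the same equation gives $\liminf C_d\ge1/2+\delta'k_{\rm B}T/\lambda$. The term proportional to $k_{\rm B}T/\lambda$ is therefore also necessary.

Equation (15) shows that the EMA mobility can be wrong by an exponential factor in either direction. Since $b=s\sigma/\lambda$, the ratio $G$ grows exponentially with $1/T$ when $\lambda/\sigma>K_1/\delta$. It decays exponentially when $\lambda/\sigma<\delta'/K_3$.

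The lower bound (3) exceeds the one in Eq. (2) for every $\sigma$ whenever $\lambda\ge3.4k_{\rm B}T$. This follows from $\ln(1+b)\le b$. By Eq. (18), no constant larger than $0.4317$ can replace $0.3986$ in Eq. (3). We have not proved that $3/4-1/\pi$ is the optimal constant.

The two duality arguments do not require independent energies. For $b=0$, Eq. (11) gives

$$\frac{\mu_{\rm eff}}{\mu_0}\ge\frac1{\langle e^{-E/k_{\rm B}T}\rangle}$$

for every stationary ergodic landscape in $d\ge2$ whose law is invariant under the lattice symmetries and under $E\to-E$.

Suppose in addition that the landscape is Gaussian and two-dimensional, with normalized spectral density $\hat S(k)$ and nearest-neighbor correlation coefficient $r_1$. Multiplying all spectral densities in Sec. II by $\hat S$ gives

$$\frac12\ge C_2\ge\frac12-\frac18\int_k\hat S(k)\,|\cos k_1-\cos k_2|\ge\frac12-\frac{1-r_1}4\qquad(b=0).$$

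The last step uses $|\cos k_1-\cos k_2|\le2-\cos k_1-\cos k_2$. As $r_1\to1$, the interval closes on the continuum value [9], uniformly in temperature.

Two limitations remain. Our proof gives no useful numerical value of $K$. Also, Eq. (3) is specific to 2D, so we do not improve the all-temperature lower bound on $C_3$.

## V. Analysis of experimental data

Consider a layered material described by the square-lattice model, and suppose that $\mu_0$ is known independently. Let $\sigma_{\rm EMA}$ be the disorder inferred from $\mu_{\rm eff}/\mu_0$ using $C_2=1/2$. Equation (3) gives

$$\sigma\le(1-2/\pi^2)^{-1/2}\sigma_{\rm EMA}<1.12\,\sigma_{\rm EMA}$$

for any $\lambda$. In the limit $\lambda\to\infty$, Eq. (12) also gives $\sigma\ge\sigma_{\rm EMA}$. In that limit, Eq. (2) allowed any value from $0.82\,\sigma_{\rm EMA}$ to $1.41\,\sigma_{\rm EMA}$.

As an example, take $\sigma=0.1$ eV, $\lambda=0.3$ eV and $T=300$ K. Equation (2) allows the mobility to exceed the EMA value by a factor of about 28, while Eq. (14) limits this factor to $4.6$.

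These bounds constrain the value of the mobility and not its temperature derivative. They do not by themselves give error bars for fits with a free prefactor.

## VI. Conclusion

We have proved that $1/2-1/\pi^2\le C_2\le1/2+Kk_{\rm B}T/\lambda$ for Marcus hopping on the square lattice, at all temperatures and disorder strengths. The upper bound holds in all dimensions $d\ge2$. The scaling law of Seki and Wojcik is thus a rigorous lower bound on the mobility for $\lambda\to\infty$, and the correction to that bound for finite $\lambda$ has the optimal order. The coefficient itself is not constant: it is given by Eq. (18) at weak disorder and tends to $1/2$ at low temperature.

## Appendix A. Derivation of a crossing estimate

Call a bond of $\mathbb Z^2$ *open* if $Z_i+Z_j<0$. Let $p(m,n)$ be the probability of an open left–right crossing of $[-m,m]\times[-n,n]$. We prove

$$\limsup_{n\to\infty}p(3n,n)=1.\tag{A1}$$

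The strategy is an enhancement argument in the spirit of Aizenman and Grimmett [14]. We use two published results.

(i) For each $\rho\ge1$ there is an increasing homeomorphism $\psi_\rho$ of $[0,1]$ such that $p(\rho n,n)\ge\psi_\rho(p(n,\rho n))$. This holds for every positively associated bond process invariant under the lattice symmetries [15]. Our process and its dual are positively associated by Harris's inequality.

(ii) Suppose that an algorithm decides an event of probability $F$ by reading independent variables $W_x$, and that it reads each with probability at most $\zeta$. Then $F(1-F)\le\zeta\sum_xI_x$, where $I_x$ is the probability that resampling $W_x$ changes the outcome [16].

Suppose that (A1) fails. By (i), there is $\epsilon>0$ such that $p(n,n)\le1-\epsilon$ for all large $n$. The dual process then crosses squares with probability at least $\epsilon$. By (i) and positive association, it has circuits in annuli of fixed aspect ratio with probability bounded below. Separated annuli are independent. Hence the probability $a(r)$ of an open path from a given site to distance $r$ tends to zero.

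*A self-dual comparison model.* Triangulate $Q=[-n,n]^2$, $n\ge3$, by adding in each plaquette the diagonal that avoids the corner with the smallest $|Z|$. Call a site a *minimum* if its $|Z|$ is smaller than that of all its lattice neighbors in $Q$. No diagonal ends at a minimum, because in each adjacent plaquette the smallest corner is the minimum itself or the opposite corner.

Let $\eta_x$ be independent uniform variables on $[0,1]$, and let $0\le q\le1/2$. Color $x$ black if $Z_x<0$, or if $x$ is a minimum and $\eta_x<q$. Color it white otherwise.

Two black sites adjacent in the triangulation are joined by open bonds of $Q$. There are three cases.

- Lattice neighbors that both have $Z<0$ share an open bond.
- A black lattice neighbor of a minimum has $Z<0$ and larger modulus, so their bond is open.
- Black endpoints of a diagonal have $Z<0$. Both are joined by open bonds to the smallest corner of the plaquette.

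Let $F(q)$ be the probability of a black left–right crossing of $Q$. It follows that $F(q)\le1-\epsilon$. In a triangulation, exactly one of a black left–right crossing and a white top–bottom crossing occurs. Symmetry therefore gives $F(0)=1/2$.

Call a site *pivotal* if changing its color changes the outcome. Pivotality of $x$ does not depend on the sign of $Z_x$, so

$$F'(q)=\frac12\sum_{x\in Q}P(x\text{ is a minimum and is pivotal}).\tag{A2}$$

*Moving a pivotal site.* Let $B_r(x)$ be the set of sites of $Q$ within sup-distance $r$ of $x$. We claim that if $x$ is pivotal and $y\in Q$ is a lattice neighbor of $x$, then recoloring $B_2(x)$ can make $y$ pivotal.

Attach a terminal vertex to all sites on each side of $Q$. Make the left and right terminals black and the other two white, and join consecutive terminals. The neighbors of $x$ then form a cycle $N$. Since $x$ is pivotal, four disjoint monochromatic arms lead from $N$ to the four terminals, avoiding $x$. By starting each arm at its last visit to $N$, we may assume that it meets $N$ only at its first vertex.

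If $y$ is not one of these first vertices, we construct a path from $y$ to an arm as follows.

- If $2y-x\notin Q$, then $y$ is adjacent to a terminal outside $N$, and we step to that terminal.
- Otherwise we step to $2y-x$ and follow the ring $B_2(x)\setminus B_1(x)$. This ring is connected and disjoint from $N$, and the arm to the farthest side crosses it.

Stop at the first vertex that lies on an arm. Give the path the color of that arm, and use it to replace the arm's initial part. Now $y$ is the first vertex of an arm, and the stated properties of the arms still hold.

By planarity, the four first vertices alternate in color around $N$. Give $x$ the color of $y$. Give the opposite color to the interiors of the two arcs of $N$ that join $y$ to the adjacent first vertices. These interiors contain no terminal and no vertex of an arm. The site $y$ now has four disjoint arms: its own, one through $x$, and two along the arcs. Hence $y$ is pivotal, which proves the claim.

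*Comparison of influences.* Put $W_x=(Z_x,\eta_x)$. Let $\mathcal P_x$ be the event that a black crossing exists when $B_2(x)$ is recolored black, but not when it is recolored white.

The variables in $B_1(x)$ affect only colors and diagonals inside $B_2(x)$. Those diagonals are irrelevant when $B_2(x)$ is monochromatic. Therefore $I_x\le P(\mathcal P_x)$, and $\mathcal P_x$ is independent of the event that $x$ is a minimum. The latter has probability at least $1/5$.

On $\mathcal P_x$, start with $B_2(x)$ white and turn its sites black one at a time. At some step a site of $B_2(x)$ is pivotal. At most four applications of the claim move the pivotal site to $x$, with all recoloring inside $B_4(x)$.

Given all the $|Z_y|$, the colors are independent and each color has probability at least $1/4$. Since $B_4(x)$ has at most 81 sites,

$$P(x\text{ is a minimum and is pivotal})\ge\tfrac15\,4^{-81}I_x.\tag{A3}$$

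*The contradiction.* To decide whether a black crossing exists, choose a column of $Q$ uniformly and explore the black clusters that meet it. This reads only variables within distance 2 of the column or of those clusters. Black connections imply open connections. So, with $a(r)=1$ for $r\le0$, we may take

$$\zeta_n=\frac{50}{2n+1}\sum_{r=0}^{2n}a(r-2),$$

which tends to zero. Since $F(1-F)\ge\epsilon/2$, result (ii) and Eqs. (A2) and (A3) give

$$F'(q)\ge\frac{4^{-81}\epsilon}{20\,\zeta_n}\qquad(0\le q\le1/2).$$

For large $n$ this forces $F(1/2)>1$, which is impossible. Equation (A1) follows.

## Appendix B. Derivation of Eq. (15)

For the lower bound it suffices to take $d=2$. Fix a small $\epsilon_0>0$, and use (A1) to choose $n$ with $p(3n,n)>1-\epsilon_0$. Call a bond *good* if

$$Z_i+Z_j\le-2\delta,\qquad|Z_i-Z_j|\le M.$$

The rectangle has finitely many bonds. We can therefore choose $\delta>0$ small and $M$ large so that it is crossed by good bonds with probability greater than $1-\epsilon_0$. These choices do not involve $s$ or $b$. Every good bond has $c_{ij}\ge e^{\delta s-M^2b/4}$.

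Place squares of side $2n$ at the points of $4n\mathbb Z^2$. Declare two neighboring squares linked if good bonds cross the $6n\times2n$ rectangle containing them lengthwise, and also cross both squares transversely. A link has probability at least $1-3\epsilon_0$. Links without a common square are independent, and a path of links contains a path of good bonds.

For small enough $\epsilon_0$, the links dominate independent bond percolation with parameter $3/4$ [17]. With probability tending to one, a large square of such percolation has a number of edge-disjoint crossings proportional to its side [18, Lemma 11.22].

We thus obtain $m\ge\gamma L$ good crossings of the box, with $\gamma>0$ universal, and each bond is used by at most four of them. Send a current $1/m$ along each crossing. The box has at most $2L^2$ bonds, so Thomson's principle gives

$$\frac1{\mathcal G_L}\le2L^2\left(\frac4m\right)^2e^{-\delta s+M^2b/4}\le\frac{32}{\gamma^2}\,e^{-\delta s+M^2b/4}.$$

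Equation (8) now yields the lower bound in Eq. (15).

The upper bound follows the critical-path argument of Ref. [19]. Call a bond *fast* if $\min(Z_i,Z_j)<-M'$ or $|Z_i-Z_j|<1/M'$. Its probability $p$ tends to zero as $M'\to\infty$. A self-avoiding path of $\ell$ bonds contains at least $\ell/2$ independent bonds. Hence a fast path of length $\ell$ starts at the origin with probability at most $(2d\sqrt p)^\ell$. For large $M'$, the diameters of fast clusters have exponential tails.

Let $f_i$ be the smallest first coordinate in the fast cluster of $i$. This trial potential has no drop across fast bonds, and the moments of its increments do not depend on $s$ or $b$. All other bonds have $c_{ij}\le e^{M's-b/(4M'^2)}$. Substitution in Eq. (7) gives the upper bound.

## Appendix C. Derivation of Eq. (16)

Consider the 2D box at $b=0$, and let

$$\omega_i=\sum_{e\ni i}\theta_e=\frac{\partial\ln\mathcal G_L}{\partial\ln u_i},\qquad\sum_i\omega_i=2.$$

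The sum over $i$ includes the electrode sites.

By the Dirichlet principle, $\mathcal G_L$ is a concave nondecreasing function of $u_i$. Hence $\omega_i/u_i$ is nonincreasing in $u_i$. By Thomson's principle, $1/\mathcal G_L$ is a concave nondecreasing function of $1/u_i$. Hence $\omega_iu_i$ is nondecreasing in $u_i$. If $\omega_i^0$ denotes the value of $\omega_i$ at $Z_i=0$, these two facts give

$$\omega_i^0e^{-s|Z_i|/2}\le\omega_i\le\omega_i^0e^{s|Z_i|/2}.\tag{C1}$$

We now apply Eq. (9), using $e^{b(Z_i-Z_j)^2/4}\le(e^{bZ_i^2}+e^{bZ_j^2})/2$. This gives

$$\frac{\mathcal G_L(s,0)}{\mathcal G_L(s,b)}\le1+\frac12\sum_i\omega_i\,(e^{bZ_i^2}-1).$$

For $b\le1/4$, we have $e^{bZ^2}-1\le bZ^2e^{Z^2/4}$. Since $\omega_i^0$ is independent of $Z_i$, both sides of (C1) together imply

$$\langle\omega_i(e^{bZ_i^2}-1)\rangle\le b\,\langle\omega_i^0\rangle\langle Z^2e^{Z^2/4+s|Z|/2}\rangle\le bA(s)\langle\omega_i\rangle.$$

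Summing over $i$ bounds the mean of the conductance ratio by $1+A(s)b$. Fatou's lemma and Eq. (8) give Eq. (16).
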